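\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\bS}{\mathbf S}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Clock shifts of ultracold fermions at arbitrary interaction strength and with mode-changing collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $s$-wave clock shift of a polarized Fermi gas without expanding in the interaction and without freezing the motional states. An exact Bloch equation gives a sharp bound on the distortion of the line, and hence a ceiling on the shift that is independent of atom number, density and scattering length. To second order in the probe inhomogeneity, the shift is the integral of an elementary kernel over a spin-flip spectrum, with an error bound independent of the interaction. We then include mode-changing collisions in two many-atom problems. For uniform exchange of motional quantum numbers, we find the spectrum exactly for every atom number. For a dilute thermal gas in a harmonic pancake, we obtain the shift in closed form with a controlled error, and find that frozen-state theory can fail at arbitrarily low density.
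\end{abstract}

\maketitle

A uniform probe field produces no $s$-wave shift in a gas of identical fermions \cite{su2}, but an inhomogeneous one does. Following the observation of density shifts in $^{87}$Sr \cite{campbell}, Yu and Pethick \cite{yp} derived the shift to first order in the interaction and second order in the inhomogeneity, and argued that it grows linearly with temperature. Gibble \cite{gibble} analyzed the effect in terms of singlet and triplet pairs. Stronger interactions were treated by spin-wave perturbation theory in Refs.\ \cite{rgr,swallows,bishof}, and spin-wave effects on the shift have been observed \cite{waves}.

These many-atom formulas rest on the spin model, in which each atom keeps its motional state, and they come without error estimates. Mode-changing collisions have been treated exactly for two atoms in a harmonic trap by Koller {\it et al.}\ \cite{koller}. Rey, Gorshkov and Rubbo \cite{rgr} studied the exchange of motional quantum numbers for up to four atoms, and conjectured that a spin model with a rescaled Rabi frequency also describes more atoms.

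In this paper we first bound the shift to all orders in both the interaction and the inhomogeneity, Eq.\ (\ref{ceiling}). We then extend the spin-wave expansion beyond the spin model and bound its remainder, Eqs.\ (\ref{main})--(\ref{shift}). Finally, we solve the uniform mode-exchange problem for all atom numbers, Eq.\ (\ref{young}), and the harmonic trap for a thermal gas, Eq.\ (\ref{final}). As in Ref.\ \cite{yp}, we treat elastic $s$-wave collisions. The $p$-wave shifts that are important in present lattice clocks \cite{lemke,rey14} are not covered.

{\it Basic formalism.} We represent the clock states $e$ and $g$ of atom $i$ by the up and down states of a pseudospin $\bS_i$, and set $\bS=\sum_{i=1}^N\bS_i$ and $\hbar=k_B=1$. In the frame rotating with the laser,
\begin{equation}
H=H_0+\Delta S_z+\sum_i\bO_i(t)\cdot\bS_i .
\end{equation}
Here $\Delta$ is the detuning and $H_0$ contains the motion and the collisions. The Rabi vector $\bO_i$ lies in the $xy$ plane and depends on the motional state of atom $i$. Laser-induced sidebands are neglected. We make three assumptions.

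(a) $H_0$ commutes with $\bS$, as it does for $s$-wave collisions in a magic-wavelength trap.

(b) $H_0$ commutes with $\sum_i\bO_i(t)$. This is automatic in the spin model, and it holds in both mode-changing problems below.

(c) The initial state $\Psi$ has all atoms in $e$. It is an eigenstate of $H_0$, with energy taken to be zero, and of $\sum_i\bO_i(t)$, with eigenvalue $N\bar\bO(t)$. Thermal results follow by averaging over such states.

The deviations $\delta\bO_i=\bO_i-\bar\bO$ then sum to zero at all times. We measure the inhomogeneity by the spread in pulse area,
\begin{equation}
\alpha(t)=\int_0^t dt'\,\max|\delta\bO_i(t')|,
\end{equation}
where the maximum is over the accessible motional states. In bounds on the final signal, $\alpha$ is evaluated at the end of the pulse, $t=t_p$.

Let $R(t)$ be the rotation generated by $\bar\bO+\Delta\mathbf e_z$. By (a), removing this rotation leaves the Hamiltonian $H_0+\sum_i\bb_i\cdot\bS_i$, with
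\begin{equation}
\bb_i=R^{-1}\delta\bO_i,\qquad \sum_i\bb_i=0,\qquad |\bb_i|\le\dot\alpha .
\end{equation}
The final ground-state population is $P_g=N/2-\bu\cdot\langle\bS(t_p)\rangle$, where $\bu=R^{-1}(t_p)\mathbf e_z$. For a uniform field it equals $Np_0$, with $p_0=(1-u_z)/2$. The clock shift is $\delta\omega=(\Delta_1+\Delta_2)/2$, where $\Delta_1$ and $\Delta_2$ are detunings on opposite sides of the line that give the same $P_g$.

{\it Bloch equation.} Let $w_\nu(t)$ be the fraction of atoms in motional state $\nu$, and let $\brho_\nu(t)$ be their Bloch vector, so that $|\brho_\nu|\le1$. The mean Bloch vector is $\brho=2\langle\bS\rangle/N=\sum_\nu w_\nu\brho_\nu$. The interaction drops out of its equation of motion by (a). Since $\sum_\nu w_\nu\bb_\nu=0$, we have exactly
\begin{equation}
\dot\brho=\sum_\nu w_\nu\,\bb_\nu\times(\brho_\nu-\brho).
\end{equation}
Now $\sum_\nu w_\nu|\brho_\nu-\brho|^2\le1-|\brho|^2$, so the Cauchy--Schwarz inequality gives the closed relation
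\begin{equation}
|\dot\brho|\le\dot\alpha\sqrt{1-|\brho|^2}. \label{speed}
\end{equation}
We integrate it as one does a quantum speed limit \cite{mt}. Whenever $0<|\brho|<1$, the angle $\arccos|\brho|$ grows no faster than $\alpha$, and it starts at zero. Hence $\sqrt{1-|\brho|^2}\le\sin\alpha$ for $\alpha\le\pi/2$. Substituting into Eq.\ (\ref{speed}) gives $|\brho-\mathbf e_z|\le1-\cos\alpha$, and therefore
\begin{equation}
|P_g/N-p_0|\le\sin^2(\alpha/2),\qquad \alpha\le\pi/2. \label{line}
\end{equation}
This holds for every pulse sequence, every $N$ and every $H_0$ obeying (a) and (b). It is sharp: two noninteracting atoms with Rabi frequencies $\Omega(1\pm\epsilon)$ attain it after a resonant $\pi$ pulse. The proof uses only the rms value of $\delta\bO_i$, which may replace the maximum in Eq.\ (\ref{line}).

For a pulse of fixed phase, $p_0$ is even in $\Delta$. If $|p_0'|\ge s$ between $\Delta_1$ and $-\Delta_2$, then Eq.\ (\ref{line}) implies
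\begin{equation}
|\delta\omega|\le s^{-1}\sin^2(\alpha/2). \label{ceiling}
\end{equation}
A square $\pi$ pulse probed at half maximum has $s\simeq0.95/\Omega$. For a small fractional spread $\epsilon$ of Rabi frequencies, the ceiling is thus about $2.6\,\epsilon^2\Omega$, whatever the density and the scattering length.

For later use, let $n_i=1/2-S_{iz}$. The same argument shows that, for every $\alpha$,
\begin{equation}
|\dot\brho|\le\alpha\dot\alpha,\qquad \sum_i\langle n_i\rangle\le N\alpha^2/4. \label{apriori}
\end{equation}

{\it Frequency shift.} Write $v_\pm=v_x\pm iv_y$ for any vector $\mathbf v$, and define $\mathbf c_i=\bu\times\bb_i$, ${\cal B}=\sum_ib_{i+}S_i^-$ and ${\cal C}=\sum_ic_{i-}S_i^+$. We shall show that $P_g=Np_0+\delta P+N\eta$, where
\begin{align}
\delta P&=-\frac12{\rm Im}\!\int_0^{t_p}\!\!dt\!\int_0^t\!dt'\langle\Psi|{\cal C}(t)e^{-iH_0(t-t')}{\cal B}(t')|\Psi\rangle, \label{main}\\
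|\eta|&\le\frac{\alpha^3}{6}+\frac{3N\alpha^4}{32}. \label{error}
\end{align}
Both amplitude and phase inhomogeneity are included, and the bound does not involve $H_0$.

Since $\sum_i\mathbf c_i=0$, the exact rate of change of the signal is
\begin{equation}
\frac{d}{dt}\bu\cdot\langle\bS\rangle={\rm Re}\langle{\cal C}\rangle-\sum_i\langle c_{iz}n_i\rangle. \label{rate}
\end{equation}
Split the state into parts $\psi_k$ with $k$ flipped spins. The longitudinal coupling $-\sum_ib_{iz}n_i$ has norm at most $k\dot\alpha$ in sector $k$. Each configuration in sector $k$ is connected to $k$ configurations in sector $k-1$, and each of these to at most $N$ in sector $k$. Between these sectors, $\cal B$ and $\cal C$ therefore have norms at most $\dot\alpha\sqrt{kN}$.

Put $y=\alpha\sqrt N/2$, and let $G_k$ be the norm of $\sum_{l\ge k}\psi_l$. Only the coupling between sectors $k-1$ and $k$ changes $G_k$, so $\dot G_k\le\sqrt k\,\dot y\,G_{k-1}$. Induction from $G_0=1$ gives $\|\psi_k\|\le y^k/\sqrt{k!}$.

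We compare $\psi_1$ with its first-order value,
\begin{equation}
\varphi=-\frac i2\int_0^tdt'\,e^{-iH_0(t-t')}{\cal B}(t')\Psi .
\end{equation}
Because $e^{-iH_0t}$ is unitary, integrating the Schr\"odinger equation in sectors 0 and 1 gives $\|\psi_0-\Psi\|\le y^2/2$ and
\begin{equation}
\|\psi_1-\varphi\|\le\int_0^t\!dt'\left(\dot\alpha y+\tfrac12\dot yy^2+\dot yy^2\right)=\frac{\alpha y+y^3}{2}.
\end{equation}
The three terms come from the longitudinal coupling, from $\psi_0-\Psi$ and from $\psi_2$.

The terms $\langle\psi_{k-1}|{\cal C}|\psi_k\rangle$ with $k\ge2$ sum to at most $\dot\alpha\sqrt N\,y(e^{y^2}-1)$ in magnitude. The last term of Eq.\ (\ref{rate}) is at most $\dot\alpha y^2$, by Eq.\ (\ref{apriori}). The rate (\ref{rate}) thus differs from ${\rm Re}\langle\Psi|{\cal C}|\varphi\rangle$ by at most
\begin{equation}
\dot\alpha\sqrt N y\,(\alpha+y^2+e^{y^2}-1)\le\dot\alpha\sqrt N y\,(\alpha+3y^2)
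\end{equation}
for $y\le1$. For $y>1$, the exact and approximate rates are each at most $\dot\alpha\sqrt Ny$, by Eq.\ (\ref{apriori}) and $\|\varphi\|\le y$, so the right-hand bound still holds. Integration over time proves Eqs.\ (\ref{main}) and (\ref{error}).

In the spin model there is also a bound free of $N$. Here $H_0=\sum_{i<j}g_{ij}(1-\sigma_{ij})$, where $\sigma_{ij}$ swaps two spins and $g_{ij}=g\int|\phi_i\phi_j|^2$ is the contact interaction between orbitals $\phi_i$ and $\phi_j$. With $\Gamma^2=\max_iN\sum_jg_{ij}^2$, we have
\begin{equation}
|\eta|\le(1+\Gamma t_p)^2\alpha^3/6. \label{error2}
\end{equation}
To see this, let $a_i=\langle S_i^+\rangle$ and $(La)_i=\sum_jg_{ij}(a_i-a_j)$. The exact equation of motion is $i\dot a=La+b_+/2+r$, with
\begin{equation*}
r_i=-b_{iz}a_i-b_{i+}\langle n_i\rangle+2\sum_jg_{ij}\langle n_iS_j^+-S_i^+n_j\rangle .
\end{equation*}
Setting $r=0$ reproduces Eq.\ (\ref{main}). The inequalities $|a_i|^2+\langle n_i\rangle^2\le\langle n_i\rangle$ and $|\langle n_iS_j^+\rangle|\le\langle n_i\rangle/2$, together with Eq.\ (\ref{apriori}), give $\sum_i|r_i|\le N\alpha(\dot\alpha+\Gamma\alpha)/2$.

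Next, apply Duhamel's formula to the off-diagonal part of $L$, and use unitarity and Cauchy--Schwarz. This bounds $e^{-iLt}$ by $1+\Gamma t$ in the maximum norm and, since $L$ is symmetric, in the $\ell^1$ norm. The error in Eq.\ (\ref{rate}) is then at most
\begin{equation*}
\tfrac14N\alpha^2\dot\alpha\,[(1+\Gamma t_p)(1+2\Gamma t_p)+1],
\end{equation*}
and Eq.\ (\ref{error2}) follows on integration.

We now take a square pulse, $\bO_i=\Omega(1+\epsilon_i)\mathbf e_x$, with area $\tau=\Omega t_p$. Equation (\ref{main}) becomes $\delta P=\int K\,d\mu$. Here $\mu(d\omega)$ is the energy distribution of the state $\sum_i\epsilon_iS_i^-\Psi$ under $H_0$. It is positive, has total weight $\langle\sum_i\epsilon_i^2\rangle$, and contains all the many-body physics.

To find the kernel, put $\Lambda=\sqrt{\Omega^2+\Delta^2}$, $\cos\theta=\Delta/\Lambda$ and $\sin\theta=\Omega/\Lambda$. Carrying out the rotation gives
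\begin{equation*}
b_{i+}=\epsilon_i\Omega\sum_{j=-1}^1\beta_je^{ij\Lambda t},\quad
ic_{i-}=\epsilon_i\Omega\sum_{k=-1}^1\gamma_ke^{-ik\Lambda t},
\end{equation*}
where
\begin{align*}
\beta_0&=\sin^2\theta,\qquad \beta_{\pm1}=\tfrac12\cos\theta\,(\cos\theta\mp1),\\
\gamma_0&=u_z\beta_0-u_-\sin\theta\cos\theta,\\
\gamma_{\pm1}&=u_z\beta_{\pm1}+\tfrac12u_-\sin\theta\cos\theta,\\
u_z&=\cos^2\theta+\sin^2\theta\cos\Lambda t_p,\\
u_-&=\sin\theta\,[\cos\theta\,(1-\cos\Lambda t_p)-i\sin\Lambda t_p].
\end{align*}
With $E(x)=(1-e^{-ixt_p})/ix$, the time integrals yield
\begin{equation}
K(\omega)=\frac{\Omega^2}{2}\,{\rm Im}\sum_{j,k}\gamma_k\beta_j\frac{E((k-j)\Lambda)-E(\omega+k\Lambda)}{\omega+j\Lambda}. \label{kernel}
\end{equation}
All singularities are removable.

Reversing $\Delta$ conjugates $b_{i+}$ and $ic_{i-}$, and so replaces $K(\omega)$ by $K(-\omega)$. Only the odd part $K_o(\omega)=[K(\omega)-K(-\omega)]/2$ therefore shifts the line. Linearizing about lock points $\pm\Delta$ with $p_0'(\Delta)\ne0$, we find
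\begin{equation}
\delta\omega=-\frac{1}{Np_0'(\Delta)}\int K_o(\omega)\,\mu(d\omega), \label{shift}
\end{equation}
up to errors of order $(|\eta|+\alpha^4)/t_p$, uniformly in the interaction. Two atoms can place all the weight of $\mu$ at any chosen frequency. Hence the scaling $\epsilon^2\Omega$ of the ceiling (\ref{ceiling}) cannot be improved.

At first order in the interaction, the integral in Eq.\ (\ref{shift}) is $K'(0)M_1$, where
\begin{equation}
M_1=\int\omega\,d\mu=\sum_{i<j}g_{ij}(\epsilon_i-\epsilon_j)^2 . \label{m1}
\end{equation}
This moment is unaffected by mode-changing collisions, because $\sum_i\epsilon_iS_i^-\Psi$ contains only the initial orbitals. The first-order term is the one calculated by Yu and Pethick. As a check, at small $\Delta$ we obtain
\begin{equation*}
K'(0)\simeq\frac{\Delta}{2\Omega^2}\left[\sin^2\tau-\frac{\tau^2}{2}(1+\cos\tau)+\frac{\tau^3}{6}\sin\tau\right],
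\end{equation*}
in agreement with their term $C_1\Xi_1$ \cite{yp}. At weak drive, Eq.\ (\ref{kernel}) gives the interaction sidebands of Ref.\ \cite{bishof}.

{\it Mode exchange.} Consider a separable anharmonic trap, in which colliding atoms can only interchange their $x$ quantum numbers, their $y$ quantum numbers, or both \cite{rgr}. We assume that the occupied $n_x$ are distinct, and likewise the $n_y$. We also assume that $\epsilon$ is the sum of a function of $n_x$ and a function of $n_y$, which ensures (b). We take $g>0$; reversing its sign reflects $\mu$.

Let $X_{ij}$ and $Y_{ij}$ be the two interchanges. The pair interaction is $g_{ij}(1+X_{ij})(1+Y_{ij})$, and Fermi statistics gives $X_{ij}=-\sigma_{ij}Y_{ij}$. Labeling the atoms by $n_x$, we have
\begin{equation}
H_0=\sum_{i<j}g_{ij}(1+Y_{ij})(1-\sigma_{ij}),
\end{equation}
where $g_{ij}$ refers to the current orbitals. A one-flip state is specified by the position of the flip and by a permutation of the $y$ labels. The state that defines $\mu$ is $\epsilon\otimes{\rm id}$.

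For any vector $a$, we have $H_0(a\otimes{\rm id})=La\otimes{\rm id}+Qa$, where $Qa=\sum_{i<j}g_{ij}(1-\sigma_{ij})a\otimes Y_{ij}$. All terms in this decomposition are orthogonal, so
\begin{equation}
\|Qa\|^2=2\sum_{i<j}g_{ij}^2|a_i-a_j|^2\le2g_{\max}\,a^\dagger La . \label{Q}
\end{equation}
The quantity $a^\dagger La$ is conserved by $e^{-iLt}$, and equals $M_1$ for $a=\epsilon$. Two applications of Duhamel's formula therefore show that $\int e^{-i\omega t}d\mu$ differs from its spin-model value by at most $g_{\max}M_1t^2$. By Eq.\ (\ref{main}),
\begin{equation}
|\delta P-\delta P_{\rm spin}|\le\tau^2g_{\max}M_1t_p^2/24 .
\end{equation}
The corresponding bound on the first-order term is $\tau^2M_1t_p/12$. The spin model is thus controlled by the pair energy, through $g_{\max}t_p$, even when $Ng_{\max}t_p$ is large.

For uniform couplings $g_{ij}=\bar g$, the approximation made in Ref.\ \cite{rgr}, we can find $\mu$ exactly. We use the symmetric group, as Langmann did for a related spinless model \cite{langmann} and Beverland {\it et al.}\ did for SU($n$) spin exchange \cite{beverland}. Let $V_\nu$ be the irreducible representation with Young diagram $\nu$ and dimension $d_\nu$. On $V_\nu$, the sum of all transpositions equals $c_\nu$, the sum over boxes of column index minus row index.

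The matrix $\langle i,{\rm id}|f(H_0)|j,{\rm id}\rangle$ is invariant under relabeling, for any function $f$. It is therefore a scalar on the space $V_{\rm st}$ of vectors with zero sum, which contains $\epsilon$. Moreover, $H_0$ commutes with right multiplication by permutations. It follows that $\mu$ is $\sum_i\epsilon_i^2$ times the normalized density of states on $V_{\rm st}\otimes\mathbb C[S_N]$.

The group algebra $\mathbb C[S_N]$ contains each $V_\nu$ with multiplicity $d_\nu$. By the branching rule, $\mathbb C^N\otimes V_\nu$ contains one $V_{\nu'}$ for each way of removing a box from $\nu$ and then adding one. One copy of $V_\nu$ must be discarded to obtain $V_{\rm st}\otimes V_\nu$. On each remaining component,
\begin{equation*}
\sum_{i<j}(1-\sigma_{ij})=N,\quad \sum_{i<j}Y_{ij}=c_\nu,\quad \sum_{i<j}\sigma_{ij}Y_{ij}=c_{\nu'} .
\end{equation*}
Hence
\begin{align}
\frac{d\mu}{d\omega}=\frac{\sum_i\epsilon_i^2}{N-1}\Big[&\sum_{\lambda,\nu,\nu'}\frac{d_\nu d_{\nu'}}{N!}\,\delta\big(\omega-\bar g(N+c_\nu-c_{\nu'})\big)\nonumber\\
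&-\delta(\omega-N\bar g)\Big]. \label{young}
\end{align}
Here $\lambda$ runs over diagrams with $N-1$ boxes, and $\nu$ and $\nu'$ are each obtained by adding one box to $\lambda$.

For $N=2$ there are equal lines at $0$ and $4\bar g$. For $N=3$ there are equal lines at $0$, $3\bar g$ and $6\bar g$. In general the spectrum is symmetric about the spin-model line at $N\bar g$, and Eq.\ (\ref{Q}) shows that its variance is $2N\bar g^2$.

This determines the status of the conjecture of Ref.\ \cite{rgr} for uniform couplings. Rescaling the Rabi frequency by a factor $x$, as proposed there, amounts to placing a fraction $x$ of the weight at $N\bar g/x$ and the rest at zero. The symmetry and variance just found allow this form only for $N=2$. Matching the first two moments gives $x=N/(N+2)$. This accounts for the values reported in Ref.\ \cite{rgr}, $x=1/2$ for $N=2$ and $1/2<x<1$ for $N=3,4$, and it tends to unity at large $N$.

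The limiting shape can also be found. The weights $d_\nu d_{\nu'}/(N\,N!)$ describe choosing $\lambda$ with probability $d_\lambda^2/(N-1)!$, and then choosing $\nu$ and $\nu'$ independently, with probabilities $d_\nu/Nd_\lambda$ and $d_{\nu'}/Nd_\lambda$. By Kerov's theorem \cite{kerov}, the conditional distribution of $(c_\nu-c_\lambda)/\sqrt N$ converges in probability to the semicircle law on $[-2,2]$. As $N\to\infty$ at fixed $v=\sqrt N\bar gt$, therefore,
\begin{equation}
\frac{\int e^{-i(\omega-N\bar g)t}d\mu}{\int d\mu}\to\left[\frac{J_1(2v)}{v}\right]^2 .
\end{equation}

{\it Field inhomogeneity and temperature.} We finally turn to the geometry of Ref.\ \cite{yp}: an isotropic harmonic pancake of frequency $\omega_\perp$, probed along its axis by a Gaussian beam of waist $w$. Let $h=n_x+n_y$. To leading order in $\kappa=1/(m\omega_\perp w^2)$, we have $\epsilon_i=-\kappa(h_i-\bar h)$, where $\bar h$ is the mean over the atoms.

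All relative $s$ states of the two-dimensional oscillator have the same density at the origin \cite{pr,koller}. Keeping every energy-conserving collision thus gives
\begin{equation}
H_0=U\sum_{i<j}\Pi_{ij},\qquad U=\frac{g_2m\omega_\perp}{2\pi}.
\end{equation}
Here $\Pi_{ij}$ projects onto zero relative angular momentum, and $g_2$ is the two-dimensional coupling, which we take to be positive. This Hamiltonian applies for $U\ll\omega_\perp$ and $t_p\ll\omega_\perp/U^2$. It conserves $\sum_ih_i$, so (b) holds.

We average over independent occupations with mean $f=zq^h/(1+zq^h)$, where $q=e^{-\omega_\perp/T}$. From now on $\mu$ and $M_1$ denote thermal averages, and $\bar N$ is the mean atom number. We assume $T\ge\omega_\perp$ and
\begin{equation}
\xi\equiv\frac{2z}{1-q^2}\le1 ;
\end{equation}
at high temperature $\xi\simeq\bar N\omega_\perp/T$. Variations of the mean Rabi frequency among configurations affect the shift only at order $\kappa^3$.

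Mehler's formula reads
\begin{equation}
\sum_\nu q^{h_\nu}|\phi_\nu(r)|^2=\frac{m\omega_\perp}{\pi(1-q^2)}\,e^{-m\omega_\perp r^2(1-q)/(1+q)} . \label{mehler}
\end{equation}
It gives $\sum_{ij}g_{ij}q_1^{h_i}q_2^{h_j}=U/[(1-q_1)(1-q_2)(1-q_1q_2)]$. The couplings between shells $a\le b$ therefore sum to $U(a+1)$, and Eq.\ (\ref{m1}) becomes
\begin{align}
M_1&=U\kappa^2\sum_{a<b}f_af_b\,(a+1)(b-a)^2\nonumber\\
&=\frac{U\kappa^2\bar N^2}{2\sinh(\omega_\perp/T)}\,[1+O(\xi)]. \label{m1T}
\end{align}

For two atoms, $\mu$ has lines only at $0$ and $U$ \cite{koller}. We now prove that this structure survives in the many-atom gas, in the sense that
\begin{equation}
\Big|\int\omega(\omega-U)^l\,d\mu\Big|\le C\xi U^lM_1,\qquad l=1,2, \label{moments}
\end{equation}
with an absolute constant $C$.

Let atom 1 be the flipped atom. Then $H_0$ acts as $UA$, with $A=\sum_{j\ge2}\Pi_{1j}$. Antisymmetry gives $A\Psi=0$, so $\epsilon_1$ may be replaced by $-\kappa h_1$. Define
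\begin{align*}
\Phi_0&=\sqrt{N(N-1)}\,\Pi_{12}h_1\Psi,\\
\Phi&=\sqrt{N(N-1)}\,\Pi_{12}\sum_{j\ge3}\Pi_{1j}h_1\Psi .
\end{align*}
Then $M_1=U\kappa^2\overline{\|\Phi_0\|^2}$, where the bar denotes the thermal average. The two integrals in Eq.\ (\ref{moments}) are $U^2\kappa^2\overline{\langle\Phi_0|\Phi\rangle}$ and $U^3\kappa^2\overline{\|\Phi\|^2}$. For the second we used $A(A-1)^2=\sum_k(A-\Pi_{1k})\Pi_{1k}(A-\Pi_{1k})$.

Let $O$ be the set of occupied orbitals, let $\hat a_i$ be the annihilation operators, and let $\chi_{ikj}$ be the signed sum of the six permutations of $|ikj\rangle$. With $D=\Pi_{12}\Pi_{13}h_1$,
\begin{equation*}
\Phi=\sum_{i<k<j\in O}\sum_b\,\langle b|_3D\chi_{ikj}\otimes\hat a_b^\dagger\hat a_j\hat a_k\hat a_i\Psi .
\end{equation*}
The terms with $b\notin O$ are mutually orthogonal three-hole states. In the others, $b$ is one of $i,k,j$, and these terms combine into the two-hole states
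\begin{equation*}
\sum_{i<k\in O}\Big(\sum_{j\in O}\langle j|_3D\chi_{ikj}\Big)\otimes\hat a_k\hat a_i\Psi .
\end{equation*}
Only the two-hole states overlap with $\Phi_0$.

For fixed $i$ and $k$, the thermal mean of the inner sum is $Z(|ik\rangle-|ki\rangle)$, where
\begin{align*}
Z&={\rm Tr}_3\,f_3D(1-{\cal P}_{13}-{\cal P}_{23})\\
&=\Pi_{12}\big(W_1[f]\,h_1-W_1[fh]-f_2\Pi_{12}h_1\big).
\end{align*}
Here ${\cal P}_{ij}$ swaps two orbitals and $W_1[F]={\rm Tr}_2F_2\Pi_{12}$. The variance of the inner sum is at most $\sum_jf_j\|\langle j|_3D\chi_{ikj}\|^2$. These variances and the three-hole terms involve different components $b$ of the same vectors $D\chi_{ikj}$. Cauchy--Schwarz then gives
\begin{align}
\overline{\|\Phi\|^2}&\le6\,\Tr f_1f_2f_3D^\dagger D+2\,\Tr f_1f_2Z^\dagger Z,\nonumber\\
\big|\overline{\langle\Phi_0|\Phi\rangle}\big|^2&\le2\,\overline{\|\Phi_0\|^2}\;\Tr f_1f_2Z^\dagger Z. \label{two}
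\end{align}

For $F=F(h)$, the operator $UW[F]$ is the potential $g_2\sum_\nu F_\nu|\phi_\nu|^2$ averaged over a trap period. Equation (\ref{mehler}) and $f\le zq^h$ thus give $0\le W[f]\le\xi$. Since $hq^h\le(T/\omega_\perp)q^{h/2}$, they also give $0\le W[fh]\le2\xi T/\omega_\perp$. Using $f\le\xi$ and tracing out one atom at a time, we find
\begin{align*}
\Tr f_1f_2f_3D^\dagger D&\le\xi^2\,\Tr fh^2,\\
\big(\Tr f_1f_2Z^\dagger Z\big)^{1/2}&\le2\xi^{3/2}\Big[(\Tr fh^2)^{1/2}+\frac{T}{\omega_\perp}\bar N^{1/2}\Big].
\end{align*}
Now $\Tr fh^2=O(\bar NT^2/\omega_\perp^2)$. By Eq.\ (\ref{m1T}) and $f\ge zq^h/2$, $\overline{\|\Phi_0\|^2}$ is at least a constant times $\xi\bar NT^2/\omega_\perp^2$. Substitution in Eq.\ (\ref{two}) proves Eq.\ (\ref{moments}).

By Eq.\ (\ref{main}), the first and second derivatives of $K_o(\omega)/\omega$ are bounded by $\tau^2t_p^2/48$ and $\tau^2t_p^3/120$. We expand this function about $\omega=U$ and apply Eqs.\ (\ref{shift}), (\ref{m1T}) and (\ref{moments}). To leading order in $\kappa$,
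\begin{equation}
\delta\omega=-\frac{\kappa^2\bar N}{2\sinh(\omega_\perp/T)}\,\frac{K_o(U)+O(\xi)}{p_0'(\Delta)}, \label{final}
\end{equation}
where the constant in $O(\xi)$ depends only on $\tau$ and $Ut_p$.

The linear temperature law of Ref.\ \cite{yp} thus holds to all orders in $Ut_p$, and Eq.\ (\ref{final}) gives its coefficient. The first-order amplitude, however, must be multiplied by $K_o(U)/UK'(0)$. This factor is independent of density, and is $O(U^{-2})$ at large $Ut_p$. The spin model misses it, because its typical couplings are only of order $U\omega_\perp/T$. For the trap frequencies of Ref.\ \cite{yp} and a scattering length of 70 Bohr radii, $U/2\pi\approx35$ Hz, while an 80 ms $\pi$ pulse has $\Omega/2\pi\approx6$ Hz. Equation (\ref{final}) requires a trap whose anharmonic level shifts are small compared with $U$. Stronger anharmonicity suppresses mode-changing collisions \cite{rey14}, and one should then use Eq.\ (\ref{shift}) with the spectrum of $L$.

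In summary, we have bounded the $s$-wave clock shift at all orders, expressed its leading term through a spin-flip spectrum with a controlled error, and evaluated that spectrum for two many-atom gases with mode-changing collisions. The ceiling (\ref{ceiling}) needs only the spread of Rabi frequencies as input, and so can limit the $s$-wave contribution to a clock's error without a density measurement. Equation (\ref{final}) could be tested in a nearly harmonic trap by varying $Ut_p$ at low density.

\begin{thebibliography}{99}
\bibitem{su2} M. W. Zwierlein, Z. Hadzibabic, S. Gupta, and W. Ketterle, Phys. Rev. Lett. {\bf 91}, 250404 (2003).
\bibitem{campbell} G. K. Campbell {\it et al.}, Science {\bf 324}, 360 (2009).
\bibitem{yp} Z. Yu and C. J. Pethick, Phys. Rev. Lett. {\bf 104}, 010801 (2010).
\bibitem{gibble} K. Gibble, Phys. Rev. Lett. {\bf 103}, 113202 (2009).
\bibitem{rgr} A. M. Rey, A. V. Gorshkov, and C. Rubbo, Phys. Rev. Lett. {\bf 103}, 260402 (2009).
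\bibitem{swallows} M. D. Swallows {\it et al.}, Science {\bf 331}, 1043 (2011).
\bibitem{bishof} M. Bishof {\it et al.}, Phys. Rev. Lett. {\bf 106}, 250801 (2011).
\bibitem{waves} W. Maineult {\it et al.}, Phys. Rev. Lett. {\bf 109}, 020407 (2012); E. L. Hazlett {\it et al.}, Phys. Rev. Lett. {\bf 110}, 160801 (2013).
\bibitem{koller} A. P. Koller, M. Beverland, A. V. Gorshkov, and A. M. Rey, Phys. Rev. Lett. {\bf 112}, 123001 (2014).
\bibitem{lemke} N. D. Lemke {\it et al.}, Phys. Rev. Lett. {\bf 107}, 103902 (2011).
\bibitem{rey14} A. M. Rey {\it et al.}, Ann. Phys. {\bf 340}, 311 (2014).
\bibitem{mt} L. Mandelstam and I. Tamm, J. Phys. (USSR) {\bf 9}, 249 (1945).
\bibitem{langmann} E. Langmann, arXiv:cond-mat/0206045; arXiv:hep-th/0205287.
\bibitem{beverland} M. E. Beverland {\it et al.}, Phys. Rev. Lett. {\bf 120}, 025301 (2018).
\bibitem{kerov} S. V. Kerov, Funct. Anal. Appl. {\bf 27}, 104 (1993); V. Ivanov and G. Olshanski, in {\it Symmetric Functions 2001: Surveys of Developments and Perspectives} (Kluwer, Dordrecht, 2002).
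\bibitem{pr} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\end{thebibliography}
\end{document}
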